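\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\weakstar}{\stackrel{\ast}{\rightharpoonup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Ground states of short range pair potentials\\ in two dimensions:\\
the Wulff shape from a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Au Yeung, Friesecke and Schmidt proved that crystallized ground states of short
range pair potentials in the plane converge, after rescaling, to a regular
hexagon. We give a one-page proof. Counting the lattice sites in a parallelogram
with two corners removed, and completing squares, shows that an $N$-particle
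ground state fits into a regular hexagon of side $\sqrt{N/3}+8N^{1/4}$, which it
must then almost fill. We also give a short proof of their accompanying result
that low-energy configurations form clusters of constant density and finite
perimeter.
\end{abstract}

\section{Introduction}

A crystal is ordered on two scales: its atoms occupy a lattice, and the region
they fill has a definite shape. For a class of planar models, Au Yeung,
Friesecke and Schmidt \cite{AFS} derived the second kind of order from the
first. The purpose of this paper is to reduce their theorem to an algebraic
identity.

The setting is as follows. A configuration $S\subset\R^2$ of $N$ atoms has the
energy and the rescaled empirical measure
\[
  E(S)=\sum_{\substack{x,y\in S\\ x\ne y}}V(|x-y|),\qquad
  \mu_N=\frac1N\sum_{x\in S}\delta_{x/\sqrt N}.
\]
The first sum runs over ordered pairs. The potential $V$ has a narrow well at
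distance $1$, as specified by (H1)--(H3) in Section \ref{S:energy}. The
triangular lattice
\[
  \calL=\{ae_1+be_2: a,b\in\Z\},\qquad e_1=(1,0),\quad e_2=\tfrac12(1,\sqrt3),
\]
has $\rho=2/\sqrt3$ sites per unit area. The regular hexagon of side $t$ with
edges along the lattice directions is
\[
  h_t=\{ae_1+be_2:\ |a|,\ |b|,\ |a+b|\le t\},\qquad \rho\,|h_t|=3t^2 .
\]

\medskip\noindent
{\bf Definition.} {\it $E$ has crystallized ground states if, for each $N$,
minimizers exist and each of them can be rotated and translated into $\calL$.}

\medskip
This holds for the sticky disc potential \cite{Har,HR} and for Radin's soft disc
potential \cite{Rad}.

The hexagonal limit shape was obtained in \cite{AFS} from compactness in $BV$,
Gamma-convergence to a surface energy, and the uniqueness theorem for the Wulff
problem \cite{FM}. Schmidt \cite{Sch} gave a more elementary proof and showed
that ground states deviate from a regular hexagon by $O(N^{3/4})$ atoms, with
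optimal exponent. He starts from the Heitmann--Radin description of ground
states, classifies their boundary angles, and rearranges atoms inside and around
the circumscribed hexagon. Davoli, Piovano and Stefanelli \cite{DPS} found the
sharp constant in this law. Cicalese and Leonardi \cite{CL} gave a short
deduction of the exponent from the quantitative Wulff inequality.

Our proof uses no isoperimetric theorem, no formula for the ground state energy,
and no information on the boundary of a ground state. It has three steps.

(1) By comparison with a trial state, a ground state meets at most
$\sqrt{12N}+9$ lattice lines. In each direction these lines are consecutive.

(2) If a set of $N$ sites meets $p$ such lines, then $p^2+3-12N$ dominates a sum
of squares which measures how far its circumscribed hexagon is from being
regular.

(3) Hence a ground state lies in a regular hexagon with only $N+O(N^{3/4})$
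sites, and so occupies almost all of them.

The circumscribed hexagon appears in \cite{Sch}. Bounding the energy by the
number of occupied lines, and counting the sites of a box that lie on a given
number of diagonals, is the approach of Nenadov, Sudakov and Tyomkyn
\cite[Appendix]{NST}. They use it to find the minimal edge boundary and to prove
uniqueness when $N$ is the number of sites of a regular lattice hexagon. The
simplification here comes from keeping the remainder in this count and writing
it as a sum of squares, which controls the shape for every $N$. The resulting
Proposition \ref{P:hex} is a lattice analogue of Bonnesen's bound on the
circumradius by the isoperimetric deficit (see \cite{Oss}).

We prove both theorems stated in the introduction of \cite{AFS}. The first makes
no assumption of crystallization. Call $S$ {\it connected} if any two of its
atoms are joined by a path in $S$ whose steps are no longer than the range
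$\beta$ of $V$.

\begin{theorem}[Formation of clusters]\label{T:cluster}
Let $V$ satisfy (H1)--(H3), with (H1) understood in the sense of
\eqref{uniform}. Let $S_N$ be connected configurations of $N$ atoms with
$E(S_N)\le-6N+C\sqrt N$. Then, after translations and along a subsequence,
$\mu_N\weakstar\rho\chi_A$ for a set $A$ of finite perimeter and area $1/\rho$.
\end{theorem}

The second is the main result.

\begin{theorem}[Wulff shape]\label{T:wulff}
Let $V$ satisfy (H1)--(H3), and let $E$ have crystallized ground states. For
each $N$ let $S_N$ be any minimizer with $N$ atoms. Then, after a rotation and a
translation of each $S_N$,
\[
  S_N\subset h_{t_N}\quad\text{with}\quad t_N=\sqrt{N/3}+8N^{1/4},
\]
and, as $N\to\infty$,
\[
  \mu_N\weakstar\rho\,\chi_{h_{1/\sqrt3}} .
\]
\end{theorem}

The arXiv version of \cite{AFS} prints $h_1$ for the limit hexagon. The side
$1/\sqrt3$ is forced by the total mass, and is the one given in \cite{Sch}. The
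Gamma-convergence result through which \cite{AFS} reaches Theorem \ref{T:wulff}
is not needed, and we do not reprove it. Sections \ref{S:cluster} and
\ref{S:wulff} are independent of each other.

\section{Atomistic energy}\label{S:energy}

The hypotheses of \cite{AFS} on the potential are these.
\begin{itemize}
\item[(H1)] $V(1)=-1$, and $V>-1$ elsewhere.
\item[(H2)] For some $0<\alpha\le1\le\beta<\infty$, $V$ is $+\infty$ on
$[0,\alpha)$, continuous on $(\alpha,\beta)$, and zero on $(\beta,\infty)$.
\item[(H3)] A closed disc of radius $\beta$ holds no more than six points that
are at least $\alpha$ away from its center and from one another.
\end{itemize}
Since $\calL$ has twelve nonzero points of length at most $\sqrt3$, (H3) gives
$\beta<\sqrt3$. So in a subset of $\calL$ only the {\it bonds}, the pairs at
distance $1$, interact.

The {\it lattice lines} are the lines on which one of the coordinates $a$, $b$,
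$a+b$ has a constant integer value. A {\it chain} of $S\subset\calL$ is a
maximal run of consecutive atoms on a lattice line, possibly a single atom. Let
$\sigma(S)$ be the number of chains. Each atom belongs to three chains, and a
chain of $j$ atoms contains $j-1$ bonds. Thus there are $3N-\sigma(S)$ bonds,
and
\begin{equation}\label{chains}
  E(S)=-6N+2\sigma(S).
\end{equation}

For a trial state, let $R=\lceil\sqrt{N/3}\,\rceil$. The hexagon $h_R$ contains
$3R^2+3R+1>N$ sites. Keep the $N$ of them on which a generic linear function is
smallest. This set is the intersection of $\calL$ with a convex set, so it has
at most one chain on each of the $3(2R+1)$ lattice lines meeting $h_R$. By
\eqref{chains},
\begin{equation}\label{trial}
  \sigma(S)\le 6\sqrt{N/3}+9\qquad\text{for every ground state }S\subset\calL .
\end{equation}

For Theorem \ref{T:cluster} only, (H1) has to be read as
\begin{equation}\label{uniform}
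  \Delta(\varepsilon):=1+\inf_{|r-1|\ge\varepsilon}V(r)>0
  \qquad\text{for all }\varepsilon>0 .
\end{equation}
This is automatic if $V$ is lower semicontinuous, and it is also used in the
proof in \cite[Section 3]{AFS}. It cannot be omitted. If $\beta>1$ and
$V(r)\to-1$ as $r\uparrow\beta$, then hexagonal pieces of $\calL$, dilated by
factors increasing quickly to $\beta$, obey the energy bound and have limit
density $\rho/\beta^2$.

\section{Compactness and formation of clusters}\label{S:cluster}

This section shortens the Voronoi cell argument of \cite[Sections 3 and 4]{AFS}.
Let $S=S_N$ be as in Theorem \ref{T:cluster}. The {\it neighbors} of an atom are
the other atoms within distance $\beta$. By (H2) and (H3) there are at most six.
Call an atom {\it $\varepsilon$-good} if it has six neighbors, all at distances
in $(1-\varepsilon,1+\varepsilon)$. Call it {\it $\varepsilon$-regular} if it
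and its neighbors are $\varepsilon$-good.

The numbers $6+\sum_{y\ne x}V(|x-y|)$, $x\in S$, are nonnegative, and their sum
is at most $C\sqrt N$. As $\Delta(\varepsilon)\le1$, such a number is at least
$\Delta(\varepsilon)$ unless $x$ is $\varepsilon$-good. Hence
\begin{equation}\label{irregular}
  \#\{x\in S: x\text{ is not $\varepsilon$-regular}\}
  \le 7C\sqrt N/\Delta(\varepsilon).
\end{equation}
Let $\calV(x)$ be the set of points within distance $1$ of $x$ for which $x$ is
a nearest atom, and write $B_r(x)$ for the open disc.

\begin{lemma}\label{L:cell}
There is $\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$ and $x$
is $\varepsilon$-regular, then $\calV(x)\subset B_{3/4}(x)$ and
$\rho|\calV(x)|=1+O(\varepsilon)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Take $x=0$. Each of the six neighbors is $\varepsilon$-good, and so is more than
$1-\varepsilon$ away from every other atom. The six angles between successive
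neighbors are therefore at least $\pi/3-O(\varepsilon)$. They add up to $2\pi$,
so each is $\pi/3+O(\varepsilon)$. Thus the perpendicular bisectors between $0$
and its neighbors bound a hexagon $P$ which is $O(\varepsilon)$-close to a
regular one of circumradius $1/\sqrt3<3/4$ and area $1/\rho$.

Any further atom $y$ has $|y|>1$ and makes an angle of at most
$\pi/6+O(\varepsilon)$ with some neighbor. If $|y|\le3/2$, its squared distance
to that neighbor is at most
$|y|^2-\sqrt3|y|+1+O(\varepsilon)\le2/3+O(\varepsilon)$, which is impossible for
small $\varepsilon$. So $|y|>3/2$, the bisector between $0$ and $y$ misses
$B_{3/4}(0)$, and $\calV(0)=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cluster}]
Let $\Omega_N=\bigcup_{x\in S_N}B_1(x)$ and $A_N=N^{-1/2}\Omega_N$. Up to null
sets, the cells $\calV(x)$ partition $\Omega_N$.

{\bf Step 1.} A point of $\partial\Omega_N$ is at distance exactly $1$ from a
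nearest atom. By Lemma \ref{L:cell}, that atom is not $\varepsilon_0$-regular.
By \eqref{irregular}, $\partial\Omega_N$ is thus covered by $O(\sqrt N)$ unit
circles, and the lengths of the $\partial A_N$ are bounded. The set $A_N$ is
connected, since $S_N$ is connected and $\beta<2$. Its projection onto any line
is therefore an interval, and this interval is covered by the projection of
$\partial A_N$. So after translations all $A_N$ lie in one disc.

Open subsets of a fixed disc whose boundaries have bounded length have a
subsequence converging in $L^1$ to a set of finite perimeter
\cite[Proposition 3.62 and Theorem 3.39]{AFP}. Along this subsequence
$\chi_{A_N}\to\chi_A$.

{\bf Step 2.} Let $f$ be bounded and uniformly continuous, with modulus of
continuity $\omega$. Then
\begin{align*}
  \Bigl|\int f\,d\mu_N-\rho\int_{A_N}f\Bigr|
  &\le\frac1N\sum_{x\in S_N}
     \Bigl|f(x/\sqrt N)-\rho\int_{\calV(x)}f(z/\sqrt N)\,dz\Bigr|\\
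  &\le\rho\pi\,\omega(N^{-1/2})
     +\frac{\|f\|_\infty}{N}\sum_{x\in S_N}\bigl|1-\rho|\calV(x)|\bigr| .
\end{align*}
A term of the last sum is $O(\varepsilon)$ if $x$ is $\varepsilon$-regular, and
at most $\rho\pi$ in any case. Use \eqref{irregular}, and let $N\to\infty$ and
then $\varepsilon\to0$. This gives $\int f\,d\mu_N\to\rho\int_Af$. The choice
$f=1$ gives $|A|=1/\rho$.
\end{proof}

\section{Counting lattice lines and emergence of the Wulff shape}\label{S:wulff}

Say that a finite nonempty set $S\subset\calL$ has {\it no gaps} if each of $a$,
$b$, $a+b$ takes consecutive integer values on $S$.

\begin{proposition}\label{P:hex}
Let $S\subset\calL$ have $N$ points and no gaps, and let $p$ be the number of
lattice lines meeting $S$. Then $D:=p^2+3-12N$ is nonnegative, and $S$ lies in a
translate of $h_t$ with $t=p/6+\sqrt D/2$.
\end{proposition}

\begin{proof}
Let $a$, $b$, $a+b$ take $k$, $l$, $m$ values on $S$, so that $p=k+l+m$.
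Translate $S$ into the parallelogram $0\le a\le k-1$, $0\le b\le l-1$. The
values of $a+b$ on $S$ run from $u$ to $k+l-2-v$, for some integers $u,v\ge0$
with
\[
  u+v+1=k+l-m .
\]
Since $S$ has a point with $a=0$ and a point with $b=0$, we have
$u<\min(k,l)$. The corner $a+b<u$ of the parallelogram is therefore a full
triangle of $u(u+1)/2$ sites. In the same way the opposite corner
$a+b>k+l-2-v$ has $v(v+1)/2$ sites (Figure \ref{F:box}). The two corners are
disjoint and contain no point of $S$. Hence
\begin{align}
  12N&\le 12kl-6u(u+1)-6v(v+1)\notag\\
     &=12kl-3(k+l-m)^2-3(u-v)^2+3\notag\\
     &=p^2+3-2\bigl[(k-l)^2+(l-m)^2+(m-k)^2\bigr]-3(u-v)^2 .\label{squares}
\end{align}
This shows that $D\ge0$ and $|u-v|\le\sqrt{D/3}\le\frac23\sqrt D$. It also gives
\[
  (3k-p)^2\le2(k-l)^2+2(k-m)^2\le D,
\]
and likewise for $l$ and $m$. So $k,l,m\le(p+\sqrt D)/3$.

Now move the origin to the center of the parallelogram. On $S$ we then have
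\[
  |a|\le\frac k2,\qquad |b|\le\frac l2,\qquad
  |a+b|\le\frac{k+l-2}{2}-\min(u,v)=\frac{m-1+|u-v|}{2}.
\]
Each of these bounds is at most $(p+\sqrt D)/6+\sqrt D/3=t$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x={(0.6cm,0cm)},y={(0.3cm,0.52cm)}]
  \draw[dashed] (0,0)--(6,0)--(6,5)--(0,5)--cycle;
  \filldraw[fill=gray!20] (2,0)--(6,0)--(6,2)--(3,5)--(0,5)--(0,2)--cycle;
  \foreach \i in {0,...,6}{\foreach \j in {0,...,5}{
     \fill (\i,\j) circle[radius=1.3pt];}}
\end{tikzpicture}
\caption{\label{F:box}The circumscribed hexagon for $k=7$, $l=6$, $m=7$, $u=2$,
$v=3$.}
\end{figure}

\begin{proof}[Proof of Theorem \ref{T:wulff}]
By assumption we may take $S_N\subset\calL$.

{\bf Step 1.} The set $S_N$ has no gaps. Suppose that a coordinate
$\xi\in\{a,b,a+b\}$ skips a value. This value splits $S_N$ into a lower part
$S'$ and an upper part $S''$, with no bond between them. Let $x'$ maximize $\xi$
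on $S'$, let $x''$ minimize $\xi$ on $S''$, and let $e\in\calL$ be a unit vector
with $\xi(e)=1$. Translate $S''$ by $x'+e-x''$. The two parts remain disjoint,
no bond is lost, and a bond is gained. This contradicts minimality.

{\bf Step 2.} Put $r=\sqrt{N/3}$. Every lattice line meeting $S_N$ carries a
chain, so $p\le6r+9$ by \eqref{trial}, and
\[
  D\le(6r+9)^2+3-36r^2=108r+84 .
\]
By Proposition \ref{P:hex}, a translate $S_N-z_N$ lies in $h_t$ with
\[
  t\le r+\tfrac32+\sqrt{27r+21}\le r+8N^{1/4}=t_N .
\]

{\bf Step 3.} Let $\mu_N$ be the measure of this translate, and let $\nu_N$ be
the sum of $\frac1N\delta_{x/\sqrt N}$ over all $x\in(\calL-z_N)\cap h_{t_N}$.
Since $t_N/\sqrt N\to1/\sqrt3$, convergence of Riemann sums gives
\[
  \int f\,d\nu_N\to\rho\int_{h_{1/\sqrt3}}f
\]
for every continuous $f$. In particular the mass of $\nu_N$ tends to $1$. So
$\nu_N-\mu_N$ is a nonnegative measure whose mass tends to $0$, and $\mu_N$ has
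the same limit as $\nu_N$.
\end{proof}

The hexagon $h_{t_N}$ contains $3t_N^2+O(t_N)=N+O(N^{3/4})$ sites of
$\calL-z_N$. The proof therefore also yields the upper bound in Schmidt's
$N^{3/4}$ law. Moreover, connected subsets of $\calL$ have no gaps. So the same
limit is obtained for all connected $S_N\subset\calL$ whose energy is within
$o(\sqrt N)$ of the minimum, since then $p\le6r+o(r)$ and $D=o(N)$.

\end{document}
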